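\documentclass[aps,pre,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\usepackage{amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title{A sharp threshold for the robustness of Griffiths phases in
homeostatic network models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I prove that the Griffiths phase of the threshold model with equalized input
sensitivity, known from connectome simulations, is governed by the threshold
value $1/2$. The setting is an infinite graph of finite topological dimension
with independent, symmetric random weights. Suppose that the threshold stays
above a confinement value $K_c$ and bounded away from $1/2$ from below, and
that activation is reliable enough. Then the tails of the avalanche duration
and size lie between two power laws. This holds for refractory periods of any
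length, any fraction of inhibitory links below one, and any time dependence
of the threshold inside the window. The window is never empty, and it extends
towards zero for broad weight distributions. If instead independent random
thresholds exceed $1/2$ with positive probability, the decay is faster than
any power, for every activation probability below one.
\end{abstract}

\maketitle

\section{Introduction}

Neuronal avalanches have scale-free statistics \cite{BP03}, with exponents
that vary between experiments \cite{Palva}. A Griffiths phase (GP)
\cite{Griffiths,Noest,Vojta} can explain both facts without fine tuning. A
favorable rare region (RR) of $n$ nodes occurs with probability exponentially
small in $n$, but it stays active for a time exponentially large in $n$.
Together these give power laws (PLs) with non-universal exponents. This
mechanism was conjectured to operate in heterogeneous networks of finite
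topological dimension \cite{Ma2010}, and it was found in models of brain
networks \cite{MM}.

\'Odor observed Griffiths effects on a large human connectome, in a
threshold model whose incoming weights are normalized at every node
\cite{Odor16}. He then showed that they survive a refractory state of one
time step and weak noise in the threshold, but not stronger noise
\cite{Odor19}. Similar behavior was later found on hierarchical modular
networks \cite{OS21}. The evidence in these works is numerical.

For the contact process, Ye and Vojta \cite{YV22} argued that Griffiths PLs
persist under temporal disorder as long as the RRs remain locally active in
unfavorable periods, and otherwise give way to stretched exponentials.
Lorenzoni {\it et al.} \cite{LOFJ26} described the irreversible shrinking of
clusters in threshold models without disorder. Both theories are
phenomenological. Rigorous work on disorder has concentrated on the contact
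process (see, e.g., \cite{BDS91}), where monotonicity is available.
Refractoriness and inhibition destroy that property. Even without disorder,
survival on a line with temporary immunity was established only recently, in
continuous time and for short immunity \cite{MSTV26}; see \cite{DN91} for two
dimensions.

Here I prove the existence and the robustness of the GP in the model of
\cite{Odor19} with independent random weights. The restrictions to a short
refractory state and to weak noise are removed, and the point at which high
thresholds destroy the GP is located exactly. The value $1/2$ is known from
Morris's bound for deterministic contagion \cite{Morris}, and
Eq.~(\ref{balance}) below is a weighted, local form of his counting argument.
Section~\ref{sec:conf} also borrows ideas from work on zero-temperature
dynamics with continuous couplings \cite{NNS} and on nearest neighbor graphs
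\cite{NN99}. No simulations are used.

\section{Models and methods}

Let $G$ be an infinite connected graph of finite topological dimension. By
this I mean that every ball $B(x,m)$ of radius $m\ge1$ has at most
$V(m)=C_Gm^D$ nodes. Let $\Delta$ be the maximal degree. The link weights
$w_{ij}=w_{ji}>0$ are independent copies of a variable $W$. Its law has no
atoms and its support contains a half-line. Examples are the log-normal law
and the Pareto law $\Pr(W>w)=w^{-\alpha}$, $w\ge1$. Each direction of each
link is inhibitory ($\sigma_{ij}=-1$) with probability $q\in[0,1)$,
independently, and excitatory ($\sigma_{ij}=1$) otherwise. The strength of
node $i$ is $S_i=\sum_jw_{ij}$.

Nodes are susceptible, active or refractory, and are updated synchronously.
Let $X_t$ be the set of active nodes. A node $i$ that is susceptible at time
$t$ becomes active at time $t+1$ with probability $\lambda\in(0,1)$ if
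\begin{equation}\label{rule}
\frac1{S_i}\sum_{j\in X_t}\sigma_{ij}w_{ij}>K_t .
\end{equation}
An active node is deactivated with probability $\nu\in(0,1]$. It is then
refractory for $r\ge0$ steps, after which it is susceptible. Reference
\cite{Odor19} has $r=0$ or $1$. I realize the dynamics by independent
activation and deactivation coins at every node and time. With probability
\begin{equation}
\mu=\nu(1-\lambda)
\end{equation}
the two coins {\it wipe} the node, making it inactive at the next time
whatever its state and input.

The thresholds satisfy $0<K_-\le K_t\le K_+$. They may be deterministic, or
random and independent of the network and the coins. No assumption is made on
their correlations unless stated.

An avalanche starts from one active seed $o$, with all other nodes
susceptible. Its size is $s=\sum_t|X_t|$. Its survival probability
$p(t)=\Pr(X_t\ne\emptyset)$ is averaged over all the randomness. On
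$\mathbb Z^d$, by the ergodic theorem, this equals the average over seeds in
a single network sample. The decay exponents are
\begin{equation}
\delta_-=\liminf_{t\to\infty}\frac{-\ln p(t)}{\ln t},\qquad
\delta_+=\limsup_{t\to\infty}\frac{-\ln p(t)}{\ln t}.
\end{equation}
A GP means $0<\delta_-\le\delta_+<\infty$ on an interval of $\lambda$.
Positive constants $c,C$ may change from line to line. I use the standard
fact that a graph of maximal degree $\Delta$ has at most $(e\Delta)^n$
subtrees, and hence connected sets, with $n$ nodes containing a given node.

The first tool is the {\it closure} $\cl_K(X)$ of a node set $X$. Starting
from $X$, add in successive rounds every node $i$ whose excitatory links from
the nodes already present have total weight $I_i>KS_i$. If $K_t\ge K$, then
$X_{t+1}\subset\cl_K(X_t)$. In particular an avalanche never leaves the
connected set $\mathcal C=\cl_{K_-}(\{o\})$. Define $K_c$ as the infimum of
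the $K>0$ for which
\begin{equation}\label{conf}
\Pr(|\cl_K(\{o\})|\ge n)\le Ce^{-\beta n}\quad\text{for some }C,\beta>0
\text{ and all }n.
\end{equation}
The closure shrinks as $K$ grows, so (\ref{conf}) holds for every $K>K_c$.
The value $K_c$ does not depend on $\lambda$, $\nu$ or $r$.

Write $S(B)=\sum_{i\in B}S_i$, and let $w(B,B')$ be the total weight of the
links between $B$ and $B'$. For $U=\cl_K(X)$ and any finite
$B\subset U\setminus X$,
\begin{equation}\label{balance}
\sum_{i\in B}I_i\le\tfrac12S(B)+w(B,U\setminus B).
\end{equation}
Indeed, a link inside $B$ contributes only to the endpoint that was added
later, and such links have total weight at most $S(B)/2$.

The second tool is the standard contour estimate for oriented percolation
\cite{Durrett84,DS88}. Consider the sites $(k,m)$ with $0\le k\le n$,
$m\ge0$ and $k+m$ even, each of which is open or closed. Call $(0,0)$ wet,
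and call $(k\pm1,m+1)$ wet if $(k,m)$ is wet and open.

\begin{lemma}\label{strip}
Suppose that any $j$ given sites are all closed with probability at most
$\epsilon^j$, where $z=4\epsilon^{1/4}\le1/4$. If $M+1\le z^{-n}/4$, then
level $M$ has a wet site with probability at least $1/2$.
\end{lemma}

\begin{proof}
Suppose level $M$ is dry. Put a diamond $|x-k|+|y-m|\le1$ on each wet site.
Follow the outer boundary of their union counterclockwise, from $(0,-1)$
until it first returns to $x=0$. If this path meets $x=n$, keep only the part
after its last visit there. The resulting path stays in $0\le x\le n$, and at
least half of its steps go left. Each such step is an upper side of a wet
diamond with a dry successor, so that site is closed. A site accounts for at
most two steps. Thus a given path of $j$ steps has probability at most
$\epsilon^{j/4}$, and there are at most $4^j$ paths from a given starting
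point. Either the path starts at $(0,-1)$ and $j\ge2$, or it starts at one of
at most $M+1$ points on $x=n$ and $j\ge n$. The total probability is at most
$\sum_{j\ge2}z^j+(M+1)\sum_{j\ge n}z^j\le\frac1{12}+\frac13$.
\end{proof}

\section{Dynamical scaling results}

\begin{theorem}
One always has $K_c<1/2$. Moreover, $K_c\le K$ whenever
\begin{equation}\label{broad}
(\Delta-1)(1-q)\min\{1,eb\}<1,\qquad b=\sup_w\Pr(w\le W<\Delta w/K).
\end{equation}
Let $K_->K_c$, and let $r$, $q$ and $\nu$ be arbitrary.

(a) Let $K_+<1/2$. If $\nu=1$, assume also that $G$ contains the square
lattice as a subgraph through $o$. There is $\lambda_0<1$, independent of $q$
and of the weight law, such that for $\lambda_0<\lambda<1$ and every
threshold sequence
\begin{equation}
0<\delta_-\le\delta_+<\infty .
\end{equation}
The tail of the size $s$ has the same two exponents. For $\nu<1$ the value
$\lambda_0$ depends only on $\nu$ and $r$. For $\nu=1$,
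\begin{equation}\label{nonuniv}
\frac{c}{|\ln(1-\lambda)|}\le\delta_-\le\delta_+\le\frac{C}{|\ln(1-\lambda)|}.
\end{equation}

(b) Let the $K_t$ be independent and identically distributed, with
$\Pr(K_t>1/2)>0$. For every $\lambda<1$ and all large $t$,
\begin{equation}
p(t)\le\exp(-c\ln t\,\ln\ln t).
\end{equation}
For Pareto weights, $p(t)\le\exp(-c\ln^2t)$.

(c) Let $K_->1/2$. For every $\lambda<1$ and every threshold sequence,
$p(t)\le Ce^{-ct}$.
\end{theorem}

For Pareto weights $b=1-(K/\Delta)^\alpha$, so $K_c\to0$ as $\alpha\to0$.
For any weight law, $K_c=0$ when $(\Delta-1)(1-q)<1$. The three subsections
below prove, in turn, the statements on $K_c$ with the upper bound on $p(t)$
in (a), the lower bound in (a), and parts (b) and (c).

\subsection{Confinement of avalanches, with and without inhibition}
\label{sec:conf}

Call $x$ {\it exposed} if it belongs to the closure of the complement of
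$B(x,m)$. This event depends only on the links touching $B(x,m)$. Let
$\psi_m(K)$ be the supremum of its probability over $x$.

\begin{lemma}\label{peierls}
If $e^2V(4m+3)\psi_m(K)\le1$ for some $m$, then (\ref{conf}) holds.
\end{lemma}

\begin{proof}
Let $\mathcal N\ni o$ be a maximal subset of $\cl_K(\{o\})$ with mutual
distances greater than $2m+1$. Then
$|\cl_K(\{o\})|\le V(2m+1)|\mathcal N|$. The set $\mathcal N$ is connected
if nodes at distance at most $4m+3$ are declared adjacent. All its nodes
other than $o$ are exposed, and for nodes so far apart these events are
independent. Hence
$\Pr(|\mathcal N|\ge j)\le[eV(4m+3)]^j\psi_m^{j-1}\le Ce^{-j}$.
\end{proof}

Since $V$ is polynomial, exponential decay of $\psi_m$ is sufficient.

{\it Proof that $K_c<1/2$.} First take $K=1/2$. Let $g_i$ be the smallest
distance between $S_i/2$ and the total weight of a subset of the links at
$i$. It is almost surely positive, because the weight law has no atoms. Call
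$i$ tight if $g_i<\varepsilon$, and call a link light if its weight is at
most $w^*$. Consider the following properties.

(i) In every connected set containing $x$ with at least $m/4$ nodes, at least
half of the nodes are not tight.

(ii) Every self-avoiding path of $m$ links from $x$ has more than $m/2$ light
links.

Any $n/2$ nodes include $n/(2\Delta+2)$ pairwise non-adjacent ones, whose
gaps $g_i$ are independent. Put $u=\sup_i\Pr(g_i<\varepsilon)$, which tends
to zero with $\varepsilon$. Then (i) fails with probability at most
$\sum_{n\ge m/4}(2e\Delta u^{1/(2\Delta+2)})^n$. Property (ii) fails with
probability at most $(2\Delta)^m\Pr(W>w^*)^{m/2}$. Fix $\varepsilon$ and
$w^*$ so that both bounds are at most $Ce^{-m/4}$.

Suppose that (i) and (ii) hold and that $x\in U=\cl_{1/2}(B(x,m)^c)$. Let
$B_j$ be the set of nodes reached from $x$ by paths in $U$ with at most $j$
light links. For $j\le m/2$, property (ii) gives $B_j\subset B(x,m)$. Also
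$|B_j|>j$, because $U$ contains a path from $x$ to $B(x,m)^c$. Every node of
$B_j$ has $I_i\ge S_i/2+g_i$. Every link from $B_j$ to $U\setminus B_j$ is
light and ends in $B_{j+1}$. For $m/4\le j\le m/2$, Eq.~(\ref{balance}) and
property (i) therefore give
\begin{equation}
\tfrac12\varepsilon|B_j|\le\sum_{i\in B_j}g_i\le
w^*\Delta\,(|B_{j+1}|-|B_j|).
\end{equation}
So $|B_{\lfloor m/2\rfloor}|\ge e^{cm}$, which exceeds $V(m)$ for large $m$.
This contradiction shows that $\psi_m(1/2)\le Ce^{-m/4}$ for large $m$.

Fix $m$ with $e^2V(4m+3)\psi_m(1/2)<1$. The closures at $K<1/2$ and at $1/2$
agree unless some node $i\in B(x,m)$ has a subset of links with weight in
$(KS_i,S_i/2]$. The probability of this tends to zero as $K\uparrow1/2$,
uniformly in $x$. Hence Lemma~\ref{peierls} applies at some $K<1/2$.
\hfill$\square$

{\it Proof of criterion (\ref{broad}).} Each node $i$ added to a closure has
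an excitatory link of weight greater than $KS_i/\Delta$ from a node of an
earlier round. Follow such links backwards from an exposed node. This gives a
self-avoiding excitatory path of $m$ links whose weights, in the forward
order, satisfy $w_{k+1}<\Delta w_k/K$.

Apply the distribution function of $W$ to these weights. We obtain
independent uniform variables with $u_{k+1}\le u_k+b$. The numbers $u_k-kb$
are then decreasing and lie in an interval of length $1+mb$. Their joint
density is at most one, so this has probability at most $(1+mb)^m/m!$.
Consequently
\begin{equation}
\psi_m\le\Delta(\Delta-1)^{m-1}(1-q)^m\min\{1,e(b+1/m)\}^m ,
\end{equation}
which decays exponentially under (\ref{broad}). \hfill$\square$

{\it Upper bound in (a).} If $|\mathcal C|\le n$, then each time step wipes
all of $\mathcal C$ with probability at least $\mu^n$. Thus
$p(t)\le Ce^{-\beta n}+\exp(-t\mu^n)$. Take
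$n\approx(1-\varepsilon)\ln t/|\ln\mu|$ and let $\varepsilon\to0$. This gives
\begin{equation}\label{dminus}
\delta_-\ge\beta/|\ln\mu|>0 ,
\end{equation}
and in particular the first inequality of (\ref{nonuniv}).

The size $s$ lies between the duration and $|\mathcal C|$ times the duration.
Therefore
\begin{equation}
p(u)\le\Pr(s>u)\le p(\lfloor u/\ln^2u\rfloor)+Ce^{-\beta\ln^2u},
\end{equation}
so sizes and durations have the same exponents $\delta_\pm$.

\subsection{Refractory state variable threshold model}
\label{sec:lower}

Let $K_+<1/2$. This subsection does not use the condition $K_->K_c$.

A RR will be a subgraph $H\ni o$ with $O(n)$ nodes and with target weights
$\omega_{ij}$, taken from a finite set that does not depend on $n$. The
{\it share} of $j$ at $i$ is $\omega_{ij}/\sum_k\omega_{ik}$. Let $E_H$ be
the event that

\begin{itemize}
\item all links of $H$ are excitatory in both directions;
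\item their weights are within a small fixed relative error of
$\Omega\omega_{ij}$;
\item all other links touching $H$ have weights below a fixed constant $w_0$,
where $\Pr(W<w_0)>0$.
\end{itemize}

For a large fixed $\Omega$ we have $\Pr(E_H)\ge e^{-Cn}$. On $E_H$ the
following two rules hold at every node of $H$, for all
$K_t\in[K_-,K_+]$ and whatever happens outside $H$.

(R1) One active $H$-neighbor of share greater than $K_+$ suffices for
(\ref{rule}).

(R2) Condition (\ref{rule}) fails if the active $H$-neighbors have total
share less than $K_-$.

In each of the two cases below I choose $H$ and embed the percolation of
Lemma~\ref{strip} in its dynamics. On $E_H$ the avalanche will then survive
up to time $t$ with probability at least $1/4$, where
$n=\lceil\ln(4t+4)/|\ln z|\rceil$. It follows that
\begin{equation}\label{dplus}
p(t)\ge\tfrac14e^{-Cn},\qquad\delta_+\le C/|\ln z|<\infty .
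\end{equation}

{\it The case $\nu=1$.} Place junctions $v_k=(kL,kL)$, $0\le k\le n$, in the
square lattice, with $v_0=o$. Join $v_k$ to $v_{k+1}$ by an oriented wire
going right and then up. Join $v_{k+1}$ to $v_k$ by one going left and then
down. Each wire has $2L$ links. Choose $\gamma$ with $1<\gamma<1/K_+-1$,
which is possible because $K_+<1/2$. Give the links of each wire the target
weights
\begin{equation}
\omega_a=\tfrac12(\gamma-1)\gamma^{a-1}\quad(1\le a<2L),\qquad\omega_{2L}=1 .
\end{equation}
Take $L$ so large that $2L\ge r+2$ and $\omega_{2L-1}\ge1/K_-$.

A junction has total target weight at most $1+\gamma$. So at every node each
predecessor has share at least $1/(1+\gamma)>K_+$. At the last node of a
wire, the following junction has share less than $K_-$. The weights thus
amplify the signal along each wire and end in a one-way valve.

I claim that a node is always susceptible when one of its predecessors is
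active. For $r=0$ this follows from parity. The graph $H$ is bipartite, so by
(R2) its active nodes at time $t$ all lie in the same class.

For $r\ge1$, I show by induction on time that every activation has an active
predecessor. Suppose $v$ is activated at time $t+1$ without one. By (R2),
some successor $v'$ of $v$ that is not a junction is active at time $t$. By
induction its only predecessor, $v$, was active at time $t-1$. Then $v$ is
refractory at time $t$, a contradiction. Hence a node $a$ steps downstream of
a junction can be active only at times congruent to $a$ modulo $2L$. Since
$2L\ge r+2$, it always recovers in time, which proves the claim.

Call $(k,m)$ open if all the activation coins met by pulses leaving $v_k$ at
time $2Lm$, up to the neighboring junctions, are successful. There are at
most $4L$ such coins. By (R1) and the claim, $v_k$ is active at time $2Lm$
whenever $(k,m)$ is wet. Only $(k,m)$ and $(k\pm2,m)$ share a coin, so any
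$j$ sites include $j/2$ independent ones. Lemma~\ref{strip} therefore applies
with $\epsilon=[4L(1-\lambda)]^{1/2}$ once $\lambda$ is close to one.
Equation (\ref{dplus}) then also gives the last inequality of
(\ref{nonuniv}).

{\it The case $\nu<1$.} Now the active periods are random, and pulses can
collide and annihilate. On the other hand, a node that stays active for long
emits new pulses. Let $H$ be a self-avoiding path starting at $o$, with all
target weights equal to one. By (R1) and (R2), a node of $H$ satisfies
(\ref{rule}) exactly when it has an active $H$-neighbor. I first study this
rule on $\mathbb Z$ at $\lambda=1$.

\begin{lemma}\label{line}
Let $\lambda=1$ and $\nu<1$. There is $a=a(\nu,r)$ such that the following
holds for all large $\ell$, with $A=\lceil a\ln\ell\rceil$. For any
configuration at time $t-A$ and any $|x-y|\le\ell$,
\begin{equation}\label{relay}
\Pr\big(x\text{ is active at }t,\text{ and }y\text{ is inactive throughout }
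(t,t+4\ell]\big)\le3\ell^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
Every active site has an ancestor: an active site at distance at most one at
the previous time. A line of ancestors cannot cross a site that stays
inactive.

Fix a site $y$, and let $F_u$ be the rightmost active site to the left of $y$
at time $u$. Put $h=r+1$. Say that a {\it launch} towards $y$ occurs if,
during $h$ consecutive steps, $y$ is inactive and $F$ exists and does not
decrease. After a launch all sites of $(F,y]$ are susceptible. So $F$
advances by one at every step until $y$ is activated.

The front does not decrease if the site $F_u$ stays active, which has
conditional probability $1-\nu$. Put $c_1=(1-\nu)^h$. The probability that
for $A-1$ steps $y$ stays inactive, $F$ exists and no launch occurs is thus
at most $(1-c_1)^{\lfloor(A-1)/h\rfloor}$. Choose $a$ to make this at most
$\ell^{-2}$. The same holds for launches from the right.

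{\it Step 1.} Put $c_0=\min\{c_1,1/2\}$. For each integer $\theta\ge h$ there
is $\Lambda$ with the following property. If $\xi$ is active at time $u$,
then with conditional probability at least $c_0$ some site within $\Lambda$
of $\xi$ is active at time $u+\theta$.

To see this, choose $J$ with $[1-(1-\nu)^\theta]^J\le1/2$. Consider the sites
$\xi_i=\xi+(2\theta+1)i$, $1\le i\le J$. Suppose one of them has no active
site within distance $\theta$. Then it stays inactive up to time $u+\theta$.
With probability at least $c_1$ a launch towards it occurs in the first $h$
steps, which leaves an active site in $[\xi,\xi_i)$ at time $u+\theta$.
Otherwise there are $J$ distinct active sites within
$\Lambda=(2\theta+1)J+\theta$ of $\xi$. One of them stays active for $\theta$
steps with probability at least $1/2$.

Iterate this $\lceil2A/\theta\rceil$ times, and then go back along ancestors
for fewer than $\theta$ steps. Since $c_0$ does not depend on $\theta$, we
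can fix $\theta$ so that $c_0^{1+2A/\theta}\ge\ell^{-1/2}$ for large $\ell$.
Thus, with probability at least $\ell^{-1/2}$, a site active at time $t-A$
has an active site within distance $CA$ at time $t+A$.

{\it Step 2.} I claim that
\begin{equation}\label{nodeath}
\Pr\big(x\text{ is active at }t,\text{ and no site within }\ell\text{ of }x
\text{ is active at }t+A\big)\le\ell^{-2}.
\end{equation}
Suppose first that some $y'\in(x+A,x+\ell]$ has no active site within
distance $2A$ at time $t-A$. Then $y'$ stays inactive up to time $t+A$. If
$x$ is active at time $t$, its ancestors lie in $[x-A,x+A]$ throughout
$[t-A,t]$. Outside an event of probability $\ell^{-2}$, a launch towards $y'$
therefore occurs by time $t$. It leaves an active site in $[x-A,y')$ at time
$t+A$.

If there is no such $y'$, then $[x+\ell/4,x+3\ell/4]$ contains at least
$c\ell/A$ sites that are active at time $t-A$ and more than $2(C+2)A$ apart,
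with $C$ as in Step 1. Their events from Step 1 depend on disjoint sets of
coins. All of them fail with probability at most
$\exp(-c\ell^{1/2}/A)\le\ell^{-2}$. This proves (\ref{nodeath}).

{\it Step 3.} Suppose that a site within $\ell$ of $x$ is active at time
$t+A$, while $y$ is inactive throughout $(t,t+4\ell]$. During $[t+1,t+A]$ the
ancestors of that site stay on one side of $y$, within distance $2\ell+A$. A
launch from that side in this interval would activate $y$ by time
$t+2\ell+2A\le t+4\ell$. So no launch occurs, and this has probability at
most $\ell^{-2}$ for each side. Adding (\ref{nodeath}) gives (\ref{relay}).
\end{proof}

Now return to $\lambda<1$. Label the path $H$ by $0,1,\dots,(n+22)\ell$, and
put
\[
y_k=(11+k)\ell,\qquad t_m=(11+4m)\ell .
\]
Associate with $(k,m)$ the box of nodes within $10\ell$ of $y_k$ and times in
$[t_m-A,t_m+8\ell]$. Start the $\lambda=1$ dynamics from the actual state at
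time $t_m-A$, using the actual deactivation coins. Call $(k,m)$ open if

\begin{itemize}
\item all activation coins in the box are successful, and
\item the event in (\ref{relay}) does not occur for any $t\in[t_m,t_{m+1})$
and any of the four pairs $(x,y)=(y_k,y_{k\pm1})$, $(y_{k\pm1},y_{k\pm1})$.
\end{itemize}

Influence travels at speed at most one, so this depends only on the initial
state and the coins in the box. If $(k,m)$ is open, the two dynamics agree at
$y_{k-1},y_k,y_{k+1}$ for the duration of the box. Given the state at time
$t_m-A$, the site is closed with probability at most
\begin{equation}
\epsilon'=48/\ell+200\ell^2(1-\lambda).
\end{equation}
Boxes whose values of $m$ agree modulo $3$ and whose values of $k$ agree
modulo $21$ are disjoint. Conditioning level by level shows that any $j$
sites are all closed with probability at most $(\epsilon')^{j/63}$.
Lemma~\ref{strip} thus applies if we first take $\ell$ large and then
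$\lambda$ close to one. Both choices depend only on $\nu$ and $r$.

Suppose that $(k,m)$ is open and $y_k$ is active at some time in
$[t_m,t_{m+1})$. Then $y_{k\pm1}$ is active at most $4\ell$ steps later. As
long as that time is before $t_{m+1}$, the same node is active again at most
$4\ell$ steps later. Hence $y_{k\pm1}$ is active at some time in
$[t_{m+1},t_{m+2})$.

Finally, the first pulse from the seed reaches $y_0$ at time $t_0$ with
probability at least $\lambda^{11\ell}$, which exceeds $3/4$ for $\lambda$
close to one. On that event every wet site corresponds to activity. So the
avalanche survives beyond time $M$ with probability at least $1/4$. This
gives (\ref{dplus}) and completes the proof of (a). \hfill$\square$

\subsection{Time dependent thresholds above one half}

Fix $\kappa>1/2$, and choose $R$ with $(\kappa+\frac12)^R>2\Delta V(R)$. The
next lemma says that a silent ball can be reinvaded only through much
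stronger nodes.

\begin{lemma}\label{uphill}
If $X\cap B(x,R)=\emptyset$ and $x\in\cl_\kappa(X)$, then there is
$y\in\cl_\kappa(X)\cap B(x,R)$ with $S_y>2\Delta S_x$.
\end{lemma}

\begin{proof}
Put $B_j=\cl_\kappa(X)\cap B(x,j)$. For $j<R$, Eq.~(\ref{balance}) gives
$\kappa S(B_j)<\frac12S(B_j)+S(B_{j+1})-S(B_j)$, that is,
$S(B_{j+1})>(\kappa+\frac12)S(B_j)$. Hence $S(B_R)>2\Delta V(R)S_x$, while
$B_R$ has at most $V(R)$ nodes.
\end{proof}

A {\it ladder} of length $k$ is a sequence $x_0,\dots,x_k$ with
$x_{i+1}\in B(x_i,R)$ and $S_{x_{i+1}}>2\Delta S_{x_i}$. The heaviest link at
$x_{i+1}$ is then more than twice as heavy as the heaviest link at $x_i$. In
particular these $k+1$ links are distinct. There are at most
$\Delta^{k+1}V(R)^k$ ways to choose them, and given links have increasing
weights with probability $1/(k+1)!$. For Pareto weights the $i$th link must
in addition weigh at least $2^i$. So the probability $\phi_k$ that a ladder
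of length $k\ge1$ starts at a given node satisfies
\begin{equation}\label{ladder}
\phi_k\le C^k/k!\quad\text{in general},\qquad
\phi_k\le C^k2^{-\alpha k^2/2}\quad\text{for Pareto weights}.
\end{equation}

\begin{lemma}\label{kill}
There is an integer $C_1$ with the following property. Fix a network in which
no ladder of length $k$ starts at $x$. If $K_t\ge\kappa$ for $0\le t<T$ and
$T\ge C_1k$, then $\Pr(x\in X_T)\le e^{-k}$ for every initial configuration.
\end{lemma}

\begin{proof}
The sets $U_t=\cl_\kappa(X_t)$ decrease with $t$. Suppose $x\in X_T$. Place a
marker at $x$ and scan the times $t=T,T-1,\dots,1$. Whenever the whole ball
of radius $R$ around the marker is wiped in the step from $t-1$ to $t$, move
the marker to the node of $U_t$ given by Lemma~\ref{uphill}. The marker
always lies in $U_t\subset U_{t-1}$, so the scan can continue. Its positions
form a ladder, so it moves fewer than $k$ times.

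There are at most $V(R)^k$ candidate sequences of $k$ positions. Consider the
scan along a fixed sequence. At each time it meets a wipe with conditional
probability at least $\pi_0=\mu^{V(R)}$, since different times use
independent coins. Therefore
\begin{equation}
\Pr(x\in X_T)\le V(R)^k\Pr[\mathrm{Bin}(T,\pi_0)<k]
\le V(R)^ke^{k-\pi_0T/2}.
\end{equation}
Take $C_1\ge2[2+\ln V(R)]/\pi_0$.
\end{proof}

{\it Proof of (c).} Take $\kappa=K_-$ and $k=\lfloor t/C_1\rfloor$. Since
$X_t\subset B(o,t)$, we get $p(t)\le V(t)(e^{-k}+\phi_k)\le Ce^{-ct}$.
\hfill$\square$

{\it Proof of (b).} Choose $\kappa>1/2$ with $f=\Pr(K_t\ge\kappa)>0$. Put
$n=\lceil\ln^2t\rceil$, $k=\lfloor c_2\ln t\rfloor$ and $T=C_1k$, with
$c_2>0$ so small that $f^T\ge t^{-1/2}$. Suppose that $|\mathcal C|\le n$ and
that no ladder of length $k$ starts in $B(o,n)$.

Divide time into periods of $T$ steps. Given the past, all thresholds in a
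period are at least $\kappa$ with probability $f^T$. By Lemma~\ref{kill},
such a period ends the avalanche with probability at least
$1-ne^{-k}\ge1/2$, for large $t$. Hence
\begin{equation}
p(t)\le Ce^{-\beta n}+V(n)\phi_k+
\exp\big(-\tfrac12\lfloor t/T\rfloor t^{-1/2}\big).
\end{equation}
Inserting (\ref{ladder}) gives both bounds in (b). \hfill$\square$

\section{Discussion and Conclusions}

Consider independent, identically distributed thresholds above $K_c$, and let
$K_+$ be the upper end of their support. On the graphs covered by part (a),
the homeostatic model has a GP if $K_+<1/2$ and has none if $K_+>1/2$. This
boundary does not depend on the refractory period, the amount of inhibition,
the weight law or the dimension. Nor does it depend on how often the large
thresholds occur. It is the exact form, for this model, of the criterion
suggested in \cite{YV22}. Below $1/2$ a RR can amplify and duplicate its
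activity. Above $1/2$ activity can return to a silent ball only down a ladder
of strengths, and long ladders are more than exponentially rare.

The exponents are non-universal. For $\nu=1$ this is Eq.~(\ref{nonuniv}). For
general $\nu$, note that $|\mathcal C|\ge n$ requires a tree of $n-1$
excitatory links. So in (\ref{dminus}) one may take
$\beta=-\ln[e\Delta(1-q)]$ whenever this is positive. At fixed
$\lambda>\lambda_0$ the exponents are therefore finite for every $q<1$, but
they diverge as $q\to1$.

The simulations of \cite{Odor19} lower the threshold at random times from a
value $K\le0.25$. Section~\ref{sec:lower} shows that, in the present setting
and for $\lambda>\lambda_0$, such noise never removes the slow RRs as long as
$K_->0$. It can destroy the GP only by breaking confinement. This agrees with
the suggestion in \cite{Odor19} that strong noise pushes the GP into the
active phase.

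The theorem also constrains the avalanche exponents. If
$\delta_-=\delta_+=\delta$, the size and duration exponents, defined through
the cumulative distributions, obey $\tau=\tau_t=1+\delta$. The different
ranges fitted in \cite{Odor19} for the refractory model, $1.4<\tau<1.91$ and
$1.7<\tau_t<2.6$, may thus indicate that those data are not asymptotic, or
that they lie outside the confined regime.

Several questions remain. The proofs concern infinite graphs with independent
weights, not the measured connectome. They give no useful numerical values
for $\lambda_0$, or for $K_c$ at realistic weight laws, and they do not
describe the critical point. I have not shown that $\delta_-=\delta_+$, or
that the rates in (b) are optimal. The borderline case $K_+=1/2$ is open.

\end{document}
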